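# Cascaded Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

**Cascaded moments** summarize a stream of pairs in two stages. One takes the $\alpha$th frequency moment $f_i$ of each row of the $n\times d$ count matrix, and then forms $G=\sum_{i=1}^n f_i^k$. The problem was introduced in 2005 for insertion-only streams. For $k>1$ and $0\le\alpha<2$, $\alpha\ne1$, the best known algorithms use about $n^{1-1/k}$ bits, while the matching lower bounds need deletions.

We determine the space complexity for insertion-only streams. Up to factors polynomial in $1/\epsilon$ and in the logarithm of the input size, it is $n^{\max\{0,\,1-\rho/k\}}$. Here $\rho=1/(1-\alpha)$ for $\alpha\le 1/2$, $\rho=2$ for $1/2\le\alpha\le1$, and $\rho=2/\alpha$ for $1\le\alpha\le2$. For example, when $k=2$ and $1/2\le\alpha<1$, the space drops from $\sqrt n$ to polylogarithmic.

For $\alpha<1$, the algorithm builds on the *skewed stable random projections* of Li's Compressed Counting. Such a projection is non-negative, so it can serve as the rate of a random alarm. The alarm samples a row according to its $\alpha$th moment while storing nothing about that row.

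We also show that the improvement requires the absence of deletions. In the strict Turnstile model, $\Omega(n^{1-1/k})$ bits are necessary for every $\alpha\ne1$.

## 1 Introduction

Many data streams consist of pairs, such as the source and destination of a packet. Let $A[i,j]$ count the pair $(i,j)\in[n]\times[d]$, which we call a *cell* of row $i$. We wish to approximate

$$G=\sum_{i=1}^n f_i^{\,k},\qquad f_i=\sum_{j=1}^d A[i,j]^\alpha \qquad (0^0=0).$$

The parameters $k>0$ and $0\le\alpha\le2$ are fixed, and constants may depend on them.

A single $f_i$ has a small sketch, but $n$ such sketches are too expensive. The difficulty is to decide, while the data arrive, which few rows deserve one.

### 1.1 The Data Models

The stream has at most $m$ updates and is read once. In the *cash register* (insertion-only) model, an update adds 1 to a cell. An integer increment is treated as a run of unit updates. In the *strict Turnstile* model, an update adds $\pm1$, and $A\ge0$ at all times. The general *Turnstile* model allows negative entries and uses $|A[i,j]|$.

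An algorithm must return $(1\pm\epsilon)G$ with probability at least $2/3$. We put $L=\lceil4\log_2(2ndm/\epsilon)\rceil$, and $\tilde O$ hides powers of $L/\epsilon$. Our upper bounds include the space for random seeds. Our lower bounds hold even if randomness is free.

For an interval $J$ of times in the cash register model, $f_i(J)$ denotes the $\alpha$th moment of the updates to row $i$ during $J$. It increases with $J$. For $\alpha\le1$, it is subadditive. By Minkowski's inequality and its reverse, $f_i(J)^{1/\alpha}$ is subadditive for $\alpha\ge1$ and superadditive for $0<\alpha\le1$.

We use the following known result [2, 12, 17]. There is a *row sketch* of $\mathrm{poly}(\eta^{-1}\log(dm/\delta))$ bits which estimates the $\alpha$th moment of one row within a factor $1\pm\eta$, with probability $1-\delta$. Its output is determined by its seed and its input.

### 1.2 Skewed Stable Distributions

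For $0<\alpha<1$, a maximally skewed $\alpha$-stable variable $Z$ is positive. We normalize it by

$$\mathrm E\,e^{-xZ}=e^{-x^\alpha},\qquad x\ge0.$$

If the $Z_{ij}$ are independent copies, then $\sum_jA[i,j]Z_{ij}$ has the law of $f_i^{1/\alpha}Z$. Compressed Counting [19] stores such projections and estimates their scale.

### 1.3 Skewed Stable Alarms

We use the projection as a rate instead of storing it. Given $\lambda>0$, each update of a cell $c$ *rings*, independently, with probability

$$p_c=1-\exp(-\lambda^{1/\alpha}Z_c).$$

Averaged over $Z_c$, the probability that at least one of $x$ given updates of $c$ rings is

$$r(x)=1-\mathrm E(1-p_c)^x=1-e^{-\lambda x^\alpha}. \tag{1}$$

Thus row $i$ rings during $J$ with probability $1-e^{-\lambda f_i(J)}$. This holds for every row and every interval, and no counter is kept.

For $\alpha=0$, we obtain (1) by taking $p_c=1$ with probability $1-e^{-\lambda}$, and $p_c=0$ otherwise. At $\alpha=1$, the stable law degenerates to a constant. We use a constant alarm, $p_c=\lambda$, for all $\alpha\ge1$.

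### 1.4 Cascaded Moments in Applications

For $\alpha=0$, $f_i$ is the degree of vertex $i$ in a graph whose edges arrive with repetitions, and $G$ is a moment of the degree sequence [8]. A value $0<\alpha<1$ discounts repeated contacts without ignoring them. For $\alpha>0$, the quantity $G^{1/(\alpha k)}$ is the mixed norm $\ell_{\alpha k}(\ell_\alpha)$ of $A$. Our algorithm also lists the rows that dominate $G$.

### 1.5 Comparisons with Previous Studies

Cormode and Muthukrishnan [8] introduced cascaded aggregates and gave a $\tilde O(\sqrt n)$ algorithm for $k=2$, $\alpha=0$. Indyk [13] asked for the complexity of this case. Jayram and Woodruff [16] proved $\Omega(n^{1-1/k})$ for $\alpha\in\{0,1\}$, using streams with deletions, and gave nearly optimal algorithms for $\alpha\ge2$. Andoni, Krauthgamer and Onak [4] obtained $\tilde O(n^{\max\{0,1-1/k\}})$ for all $0<\alpha\le2$ in the Turnstile model.

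For non-negative data, $\alpha=1$ is the ordinary $k$th moment of the row sums, and $\tilde O(n^{\max\{0,1-2/k\}})$ bits suffice [14]. For any other $\alpha<2$, we know of no earlier cash register algorithm with an exponent below $1-1/k$. Nor do we know of a lower bound beyond the standard one from set disjointness (Lemma 6). These bounds leave a polynomial gap for every $k>1$, which we close.

Several ingredients have precedents.

- Following an item after sampling it goes back to [2, 10]. Letting such samples compete for memory appears in [5, 15].
- Laplace transforms and subordinators are used for sampling in [7, 20].
- The reduction from moments to heavy rows follows [14], and we implement it with the sampling rule of [9].
- The pair of forward and backward martingales in Lemma 7 is adapted from a generalization bound in learning theory [1].
- Lemma 9 follows the method of Hellinger distances and Poincaré inequalities [3, 16], with a new, non-negative hard distribution.

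### 1.6 Two Space Bounds

Define

$$\rho=\begin{cases}1/(1-\alpha),&0\le\alpha\le1/2,\\ 2,&1/2\le\alpha\le1,\\ 2/\alpha,&1\le\alpha\le2.\end{cases}$$

Note that $1\le\rho\le2$.

- **Theorem 1 (cash register).** *For $0\le\alpha\le2$ and $k>0$, the moment $G$ can be approximated in $\tilde O(n^{\max\{0,1-\rho/k\}})$ bits. If $k>\rho$, $d\ge n$ and $m\ge n^2$, then $\Omega(n^{1-\rho/k})$ bits are necessary, even for $\epsilon=1/2$.*

- **Theorem 2 (strict Turnstile).** *Let $0\le\alpha\le2$, $\alpha\ne1$ and $k>1$. There is a constant $C$ such that, for $d,m\ge n^C$ and $\epsilon=1/2$, approximating $G$ requires $\Omega(n^{1-1/k})$ bits.*

For $\alpha>0$, Theorem 2 matches the algorithm of [4]. The table shows the exponents of $n$ for $k=2$.

| $\alpha$ | $1/4$ | $1/2$ | $3/4$ | $1$ | $3/2$ | $2$ |
|---|---|---|---|---|---|---|
| Previous upper bound | $1/2$ | $1/2$ | $1/2$ | $0$ | $1/2$ | $1/2$ |
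| Cash register (tight) | $1/3$ | $0$ | $0$ | $0$ | $1/3$ | $1/2$ |
| Strict Turnstile (tight) | $1/2$ | $1/2$ | $1/2$ | $0$ | $1/2$ | $1/2$ |

### 1.7 Paper Organization

Section 2 shows how to catch one dominant row early in the stream. Section 3 turns this into an estimator of $G$. Section 4 gives the lower bounds. The longer proofs are in the appendices.

## 2 The Token Algorithm

We first check that the alarm needs little randomness.

**Lemma 1.** *For $0\le\alpha<1$ and $0<\lambda\le1$, one can generate pairwise independent, identically distributed probabilities $p_c$ from $O(L+\log(1/\lambda))$ random bits, such that for integers $0\le x\le m$,*

$$r(x)\le2\lambda x^\alpha,\qquad\text{and}\qquad r(x)\ge\tfrac34\lambda x^\alpha\ \text{ if }\ \lambda x^\alpha\le\tfrac14. \tag{2}$$

*Moreover, for real $0<z\le m$,*

$$\mathrm E\min\{1,p_cz\}\le8\lambda z^\alpha. \tag{3}$$

**Proof:** See Appendix A. $\Box$

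A ring of cell $(i,j)$ at time $\tau$ creates a *token*. At time $t\ge\tau$, the token stores its cell, the number $x$ of updates of that cell in $[\tau,t]$, and a row sketch for $f_i([\tau,t])$. It also stores the largest estimate $\hat f$ that this sketch has given so far.

All tokens share one sketch seed, which is independent of the alarm. Call the seed *good* if the rescaled estimate lies in $[f_i(J),2f_i(J)]$ for every row $i$ and interval $J$. By a union bound, $\mathrm{poly}(L)$ bits make the seed good with probability at least $1/2$.

The *level* of a token is $\ell=\lfloor\log_2\hat f\rfloor$. For a good seed,

$$2^{\ell-1}\le f_i([\tau,t])<2^{\ell+1}. \tag{4}$$

The *state* of a token is $\ell$ if $\alpha<1$. It is the pair $(\ell,\nu)$, with $\nu=\lfloor\log_2x\rfloor$, if $\alpha\ge1$. Each of $\ell$ and $\nu$ takes at most $L$ values. We keep **one register per state**, which holds at most one token.

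**Procedure Find$(u,\lambda)$**, for $1\le u\le m^2$. On an update $(i,j)$:

1. If the update rings, create a token. When $\alpha<1$, a ring also deletes any older token of the same cell.
2. Feed the update to all tokens of row $i$. If one of them has $\hat f\ge u$, report $i$ and stop.
3. Remove from their registers the tokens whose states have changed. Place these tokens, and the new token, in the registers of their current states, overwriting whatever is there. Break ties arbitrarily.

The procedure uses $\mathrm{poly}(L)$ bits. We say that the tokens placed in Step 3 *arrive* at their states. States only increase, so a token arrives at each state at most once.

Call a row $*$ *isolated at scale $u$* if

$$f_*\ge16u,\qquad \sum_{i\ne *}f_i^\rho\le\Big(\frac u{80L}\Big)^\rho. \tag{5}$$

The procedure *catches* this row if it reports $*$ at a time $t$ with $f_*([1,t])\le16u$.

**Lemma 2.** *Let $0\le\alpha<1$ and $\lambda=10^{-3}/u$. Then Find$(u,\lambda)$ catches a row isolated at scale $u$ with probability $\Omega(1)$.*

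**Proof:** See Appendix B. $\Box$

Other rows may ring far more often than row $*$. However, a token of row $i$ does harm only if it arrives at a level while the token of row $*$ is there. At each level, this has probability $O((f_i/u)^\rho)$, whereas row $i$ rings with probability of order $f_i/u$.

**Lemma 3.** *Let $1\le\alpha\le2$, and suppose a row is isolated at scale $u$. For some power of two $\lambda\in[(20000L^4m)^{-1},1]$, Find$(u,\lambda)$ catches it with probability $\Omega(L^{-4})$.*

**Proof:** See Appendix C. $\Box$

## 3 The Cascaded Moment Estimator

Hashing isolates a heavy row at a scale well below its final moment. We can therefore catch it while most of its moment is still to come, and then give it a sketch of its own.

**Lemma 4.** *Let $0<\phi,\eta<1/3$. Using $n^{\max\{0,1-\rho/k\}}\,\mathrm{poly}(L/(\phi\eta))$ bits, one can output a list of estimates $\hat f_i$, with $\hat f_i=0$ for unlisted rows. With probability $1-2^{-L}$,*

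$$\hat f_i\le f_i\ \text{ for all } i,\qquad \hat f_i\ge(1-3\eta)f_i\ \text{ whenever } f_i^k\ge\phi G.$$

**Proof:** See Appendix D. $\Box$

The upper bound in Theorem 1 now follows by subsampling rows.

**Lemma 5.** *In the cash register model, $\tilde O(n^{\max\{0,1-\rho/k\}})$ bits suffice to approximate $G$.*

**Proof:** See Appendix E. $\Box$

## 4 The Lower Bounds

In this section, $\epsilon=1/2$, $n$ is large, and the algorithm has $S$ bits of memory. It can distinguish $G\le G_0$ from $G\ge4G_0$. For the cash register bounds, we assume $d\ge n$ and $m\ge n^2$.

The range $\alpha\ge1/2$ needs only a standard reduction.

**Lemma 6.** *In the cash register model, $S=\Omega(n^{1-\rho/k})$ for $1/2\le\alpha\le2$ and $k>\rho$.*

**Proof:** Suppose $T$ players hold subsets of $[n]$ which are either pairwise disjoint, or disjoint except for one element common to all. Deciding which case holds takes $\Omega(n/T)$ bits of communication [6, 11].

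For each element $i$ of its set, player $j$ inserts $(i,j)$ if $\alpha\le1$, and $(i,1)$ if $\alpha>1$. In the first case $G\le n$, and in the second $G\ge T^{2k/\rho}$. Take $T=\lceil(4n)^{\rho/(2k)}\rceil$. Passing the memory from player to player gives $S=\Omega(n/T^2)$. $\Box$

For smaller $\alpha$, a harder stream repeats random halves of one hidden list, and adds a few fresh cells to a single row. We must show that a small memory hardly notices a fresh cell.

Write $H^2(P,Q)=\frac12\sum_x(\sqrt{P(x)}-\sqrt{Q(x)})^2$ for the squared Hellinger distance. Let $\Phi$ map multisets of cells to $\{0,1\}^S$. For a list $V$, keep each member independently with probability $1/2$, and let $K(V)$ be the law of $\Phi$ on the result.

**Lemma 7.** *Let $w_1,\dots,w_{2n},y$ be independent uniform cells, and put*

$$\zeta_r=\mathrm E_y\,H^2\big(K(w_1,\dots,w_r),\,K(w_1,\dots,w_r,y)\big).$$

*Then $\mathrm E\exp\big(\frac14\sum_{r=n}^{2n-1}\zeta_r\big)\le e^S$.*

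**Proof:** See Appendix F. $\Box$

The exponential bound survives a union over all $2^S$ memory contents. This accounts for whatever the algorithm has learned about the list, and completes Theorem 1.

**Lemma 8.** *In the cash register model, $S=\Omega(n^{1-\rho/k})$ for $0\le\alpha\le1/2$ and $k>\rho$.*

**Proof:** See Appendix G. $\Box$

With deletions, the final matrix can be hidden behind a large random matrix which is removed later. This gives Theorem 2.

**Lemma 9.** *In the strict Turnstile model, for $\alpha\in[0,2]\setminus\{1\}$ and $k>1$, we have $S=\Omega(n^{1-1/k})$ on instances with $d,m=n^{O(1)}$.*

**Proof:** See Appendix H. $\Box$

## 5 Conclusion

For insertion-only streams and $0\le\alpha\le2$, the space exponent of the cascaded moment is $\max\{0,1-\rho/k\}$. It varies continuously with $\alpha$, and the entire range $1/2\le\alpha\le1$ has the same exponent as $\alpha=1$. With deletions, the exponent for $k>1$ jumps to $1-1/k$ as soon as $\alpha\ne1$, even for non-negative data.

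We have not optimized the powers of $L$ and $1/\epsilon$. The lower bounds use polynomially many columns, and we have not determined the trade-off for small $d$.

## Appendix A: Proof of Lemma 1

Let $M\ge8(m+2)/\lambda$ be the least such power of two. For $\alpha>0$, Kanter's formula [18] writes $Z=(a(U)/\ln(1/V))^{(1-\alpha)/\alpha}$. Here $U,V$ are independent and uniform on $(0,1)$, and $a$ is an explicit increasing elementary function. Hence $1-(1-p_c)^x$ is a $[0,1]$-valued function that is monotone in each of $U$ and $V$.

Restricting $U$ and $V$ to the midpoints of $M$ equal intervals changes its mean by at most $2/M$. Computing $p_c$ to accuracy $1/M$ changes the mean by at most $m/M$. For $\alpha=0$, we simply round the probability that $p_c=1$. In both cases, a pairwise independent hash of $c$ supplies the random bits.

Thus $r(0)=0$, and (1) holds with error at most $\lambda/8$ for $1\le x\le m$. Now (2) follows from $1-e^{-z}\le z$, and from $1-e^{-z}\ge7z/8$ for $0\le z\le1/4$.

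For $z\le1$, the left side of (3) is $z\,r(1)\le2\lambda z^\alpha$. For $z>1$, we have $\min\{1,p_cz\}\le2(1-(1-p_c)^{\lceil z\rceil})$. So the left side is at most $2r(\lceil z\rceil)\le8\lambda z^\alpha$.

## Appendix B: Proof of Lemma 2

Fix a good seed. The level that a token born at $\tau$ would have at time $t$ is now deterministic. By (5), no row other than $*$ can be reported.

Let $t_1$ be the first time with $f_*([1,t_1])\ge4u$. An update adds at most 1 to the moment, so $f_*([1,t_1])\le5u$. Let $t_0$ be the last time with $f_*([t_0,t_1])\ge u$. A token of row $*$ born by time $t_0$ causes a report by time $t_1$, unless it is deleted or overwritten.

**A candidate token.** For a cell $c$ of row $*$, let $x_c$ and $y_c$ count its updates in $[1,t_1]$ and $(t_0,t_1]$. Let $\mathcal S_c$ be the event that $c$ rings in the first interval but not in the second. On $\mathcal S_c$, the *candidate* of $c$ is the token of its last ring in $[1,t_1]$. By (2),

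$$\sum_c\Pr(\mathcal S_c)=\sum_c\big(r(x_c)-r(y_c)\big)\ge3\lambda u-2\lambda u=\lambda u,\qquad \sum_cr(x_c)\le10\lambda u.$$

By pairwise independence,

$$\sum_{c\ne c'}\Pr\big(\mathcal S_c,\ c'\text{ rings in }[1,t_1]\big)\le(10\lambda u)^2=\lambda u/10,$$

where $c$ and $c'$ range over row $*$. The events "$\mathcal S_c$ holds and no other cell of row $*$ rings in $[1,t_1]$" are disjoint, and their probabilities sum to at least $0.9\lambda u$. On each of them, only a token from another row can remove the candidate by time $t_1$.

**Exposure of the candidate.** Fix a level $\ell$ and put $\kappa=8\lambda2^{\ell-1}$. For a time $t$, let $J$ be the longest interval ending at $t$ with $f_*(J)<2^{\ell+1}$. By (4), a candidate with level $\ell$ at time $t$ was born in $J$. By (2), the probabilities that the cells of row $*$ ring in $J$ sum to at most $2\lambda f_*(J)\le\kappa$. Hence, for every fixed set $\mathcal T$ of times,

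$$\sum_c\Pr\big(\mathcal S_c,\ \text{the candidate of } c \text{ would have level }\ell\text{ at some }t\in\mathcal T\big)\le\min\{1,\kappa|\mathcal T|\}. \tag{6}$$

**Arrivals from another row.** Let $b$ be a cell of a row $i\ne*$, with final count $x_b\ge1$. Let $\mathcal T_b$ be the set of times $t$ at which the token of the latest ring of $b$ in $[1,t]$ would arrive at level $\ell$, if overwriting were ignored. By the deletion rule, $\mathcal T_b$ contains every actual arrival of a token of $b$ at this level.

The set $\mathcal T_b$ depends only on the rings of $b$, and these are independent of the rings of each single cell $c$. By (6), the success probability lost to $b$ at level $\ell$ is at most

$$\delta_b=\mathrm E\min\{1,\kappa|\mathcal T_b|\}.$$

Put $w=8\lambda f_i\le1$. We claim that

$$\sum_{b\text{ in row }i}\delta_b\le w^\rho. \tag{7}$$

If $\alpha=0$, this follows from $\delta_b\le r(x_b)\le2\lambda$. Let $\alpha>0$. We may assume $\kappa\le w$, since otherwise $f_i<2^{\ell-1}$ and every $\mathcal T_b$ is empty.

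For $t\in\mathcal T_b$, consider the interval from the latest ring of $b$ up to $t$. These intervals are disjoint, because a token arrives at level $\ell$ only once. Row $i$ has moment at least $2^{\ell-1}$ on each of them. Superadditivity of $f_i^{1/\alpha}$ gives

$$|\mathcal T_b|\le N:=(w/\kappa)^{1/\alpha}.$$

Also, $|\mathcal T_b|$ is at most the number of rings of $b$, whose mean given $p_b$ is $p_bx_b$. Put $a=\min\{1,\kappa N\}$, and note that $\kappa\le a$. Jensen's inequality and (3) give

$$\delta_b\le\mathrm E\min\{a,\kappa p_bx_b\}\le8\lambda\,a^{1-\alpha}\kappa^\alpha x_b^\alpha.$$

The stable law has produced the power $x_b^\alpha$, whose sum over the row is $f_i$. Therefore

$$\sum_b\delta_b\le w\,a^{1-\alpha}\kappa^\alpha=w\min\big\{\kappa^\alpha,\ w^{(1-\alpha)/\alpha}\kappa^{(2\alpha-1)/\alpha}\big\}.$$

If $\alpha\ge1/2$, the second term in the minimum is at most $w$, since $\kappa\le w$. If $\alpha<1/2$, use the first term when $\kappa\le w^{1/(1-\alpha)}$, and the second term otherwise. Either way the minimum is at most $w^{\alpha/(1-\alpha)}$. This proves (7).

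Sum (7) over the rows and the at most $L$ levels. By (5), the total loss is at most $L(\lambda u/(10L))^\rho\le\lambda u/10$. Given a good seed, the procedure thus succeeds with probability at least $0.8\lambda u=8\cdot10^{-4}$.

## Appendix C: Proof of Lemma 3

Fix a good seed. As before, only row $*$ can be reported.

Let $t_0$ be the first time with $f_*([1,t_0])\ge u$. Let $t_1$ be the first time with $f_*((t_0,t_1])\ge u$. One update raises $f_*^{1/\alpha}$ by at most $1\le u^{1/\alpha}$. Subadditivity of $f_*^{1/\alpha}$ then shows that both times exist, and that $f_*([1,t_1])\le4^\alpha u\le16u$.

Discard the stream after $t_1$. For the remaining stream, $\sum_if_i^\rho\le257u^\rho$, with row $*$ included.

Group the cells of row $*$ dyadically by their counts in $[1,t_0]$. Some group consists of $s$ cells with counts in $[v,2v)$, where $s(2v)^\alpha\ge u/L$. Let $\mathcal Q$ be the set of times in $[1,t_0]$ at which these cells are updated. Since $\alpha\rho=2$,

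$$|\mathcal Q|\ge sv,\qquad u^\rho\le4L^2s^\rho v^2. \tag{8}$$

A token born in $\mathcal Q$ causes a report by time $t_1$ unless it is overwritten.

Call $(\tau,\tau')$ a *conflict* if $\tau\in\mathcal Q$, $\tau'\ne\tau$, and a token born at $\tau'$ would arrive at some state at a time when a token born at $\tau$ would have that state. The set of conflicts is deterministic. We count those at a fixed state $(\ell,\nu)$.

The update at $\tau'$ must lie in a row with $f_i\ge2^{\ell-1}$, and in a cell with count $x\ge2^\nu$. Such a cell has $x\le2^{\nu(1-\alpha)}x^\alpha$. So the number of choices for $\tau'$ is at most

$$2^{\nu(1-\alpha)}\sum_{i:\,f_i\ge2^{\ell-1}}f_i\ \le\ 2^{\nu(1-\alpha)}\,2^{(\ell-1)(1-\rho)}\cdot257u^\rho. \tag{9}$$

Each choice determines the arrival time $t$. Let $J$ be the longest interval ending at $t$ with $f_*(J)<2^{\ell+1}$. The cell updated at $\tau$ belongs to our group and has at least $2^\nu$ updates in $J$. There are at most $\min\{s,2^{\ell+1-\nu\alpha}\}$ such cells. Each offers at most $2^\nu$ times $\tau$ for which its count in $[\tau,t]$ lies in $[2^\nu,2^{\nu+1})$. Since $1\le\rho\le2$, the number of choices for $\tau$ is at most

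$$2^\nu s^{2-\rho}\big(2^{\ell+1-\nu\alpha}\big)^{\rho-1}=2^{\nu(\alpha-1)}s^{2-\rho}\,2^{(\ell+1)(\rho-1)}. \tag{10}$$

Both $\ell$ and $\nu$ cancel in the product of (9) and (10). By (8), the product is at most $1028\,s^{2-\rho}u^\rho\le4112L^2|\mathcal Q|^2$. Hence there are at most $4112L^4|\mathcal Q|^2$ conflicts in all.

Choose the power of two $\lambda$ so that $q=\lambda|\mathcal Q|$ lies between $(20000L^4)^{-1}$ and $(10000L^4)^{-1}$. Rings are independent. The probability that some time in $\mathcal Q$ rings, and that no conflict rings at both of its times, is therefore at least

$$q-q^2/2-4112L^4q^2\ge q/2.$$

## Appendix D: Proof of Lemma 4

Put $\gamma=\max\{0,1-\rho/k\}$. Hash the rows, pairwise independently, into

$$B=\big\lceil2n^\gamma\phi^{-\rho/k}(2560L/\eta^2)^\rho\big\rceil$$

buckets. In each bucket do the following.

- Sketch the row of the first update, starting with that update.
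- Run Find$(u,\lambda)$ for all powers of two $u\in[1,m^2]$, and for all $\lambda$ allowed by Lemma 2 or Lemma 3.
- When a copy reports a row, start a fresh sketch of that row on the rest of the stream.

Repeat this $O(L^5)$ times independently. Scale the added sketches, and choose their accuracy, so that with probability $1-2^{-L-1}$ each returns between $1-\eta$ and $1$ times the moment it has seen. Let $\hat f_i$ be the largest value returned for row $i$. Then $\hat f_i\le f_i$, and the space is as claimed.

Suppose $f_*^k\ge\phi G>0$. Hölder's inequality for $k>\rho$, or monotonicity of $\ell_p$ norms for $k\le\rho$, gives

$$\sum_if_i^\rho\le n^\gamma G^{\rho/k}\le n^\gamma\phi^{-\rho/k}f_*^\rho.$$

Let $u$ be the power of two in $(\eta^2f_*/32,\ \eta^2f_*/16]$. By Markov's inequality, (5) holds in the bucket of $*$ with probability at least $1/2$. Suppose it does.

If $u<1$, the bucket has no other non-empty row, so row $*$ is sketched from the start. If $u\ge1$, the row is caught with probability $\Omega(L^{-4})$, and the missed prefix has moment at most $\eta^2f_*$. The rest of the row then has moment at least $(1-\eta^2)f_*$ if $\alpha\le1$, and at least $(1-\eta^{2/\alpha})^\alpha f_*$ if $\alpha\ge1$. Both bounds are at least $(1-2\eta)f_*$.

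With the repetitions, all of the at most $n$ heavy rows are handled with probability $1-2^{-L-1}$.

## Appendix E: Proof of Lemma 5

Assume $\epsilon\le1/10$ and that the stream is non-empty. Put $g_i=f_i^k$ and $W=\lceil200/\epsilon^2\rceil$. Let $M$ be the least power of two with $M\ge n/\epsilon$. Draw pairwise independent $U_i$, uniform on $\{1/M,2/M,\dots,1\}$.

For $0\le l\le\log_2M$, apply Lemma 4 to the rows with $U_i\le2^{-l}$. Use $\phi=1/(800WL)$, and $\eta=\Theta(\epsilon)$ such that $(1-3\eta)^k\ge1-\epsilon$. Let $\hat g_i$ be the $k$th power of the largest estimate of $f_i$. For a vector $a\ge0$ and $z>0$, define

$$Y_a(z)=\sum_i\max\{a_i,z\}\,\mathbf 1\{a_i\ge zU_i\}.$$

The algorithm outputs $Y_{\hat g}(z)$ for the largest power of two $z$ with $Y_{\hat g}(z)\ge Wz$. Negative powers are allowed.

The function $Y_a(z)$ increases with each $a_i$. For deterministic $a$, its mean lies in $[\sum a_i-nz/M,\ \sum a_i]$, and its variance is at most $z\sum a_i$.

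With probability at least $0.98$, all calls to Lemma 4 succeed, and for each $l$ the $l$th substream has cascaded moment at most $100L2^{-l}G$. Suppose $z>G/(4W)$ and $g_i\ge zU_i$. Then row $i$ is $\phi$-heavy in the substream with $2^{-l-1}<U_i\le2^{-l}$. Consequently,

$$Y_{(1-\epsilon)g}(z)\le Y_{\hat g}(z)\le Y_g(z)\qquad\text{for all } z>G/(4W).$$

There are three powers of two in $(G/(4W),\,2G/W]$. By Chebyshev's inequality, with probability $0.94$ both outer terms lie in $[(1-3\epsilon)G,(1+\epsilon)G]$ for all three. The smallest of the three is at most $G/(2W)$, so it passes the test.

For $z>2G/W$, Chebyshev's inequality gives $\Pr(Y_g(z)\ge Wz)\le4G/(W^2z)$. These bounds sum to at most $4/W$ over the powers of two. The output is therefore $(1\pm3\epsilon)G$ with probability at least $0.9$. Rescale $\epsilon$.

## Appendix F: Proof of Lemma 7

We record some standard facts, with information measured in nats. The function $H$ is a metric, and $H^2\in[0,1]$ is jointly convex. Total variation distance is at most $\sqrt2H$, and $\mathrm{KL}\ge2H^2$.

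Suppose an $S$-bit message is a function of independent bits $b_l$ with means $q_l\le1/2$. Let $K$ be its law, and let $K_l^0,K_l^1$ be its laws given $b_l=0$ and $b_l=1$. The mutual informations between the message and the individual bits sum to at most $S$. Hence

$$\sum_l2q_l\big(H^2(K_l^0,K)+H^2(K_l^1,K)\big)\le S. \tag{11}$$

In particular, for every list $V$,

$$\sum_{v\in V}H^2\big(K(V\setminus v),K(V)\big)\le S, \tag{12}$$

where members are counted with multiplicity.

Put $\xi_r=H^2(K(w_1,\dots,w_r),K(w_1,\dots,w_{r+1}))$. All sums below run over $n\le r<2n$.

**Backward.** Condition on the multiset $\{w_1,\dots,w_{r+1}\}$ and on $w_{r+2},\dots,w_{2n}$. This determines every $\xi_{r'}$ with $r'>r$, and leaves $w_{r+1}$ uniform in the multiset. By (12), the conditional mean of $\xi_r$ is at most $S/n$. Use $e^x\le1+2x$ on $[0,1]$, and remove the factors in the order $r=n,n+1,\dots$. This gives

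$$\mathrm E\exp\Big(\sum\xi_r\Big)\le(1+2S/n)^n\le e^{2S}.$$

**Forward.** We have $\zeta_r=\mathrm E(\xi_r\mid w_1,\dots,w_r)$. Since $e^{-x}\le1-x/2$ on $[0,1]$, the conditional mean of $e^{-\xi_r}$ is at most $e^{-\zeta_r/2}$. Thus

$$\mathrm E\exp\Big(\sum(\zeta_r/2-\xi_r)\Big)\le1.$$

The Cauchy–Schwarz inequality combines the two displays into the claim.

## Appendix G: Proof of Lemma 8

Here and in Appendix H, we construct two random streams. With probability at least $0.98$ each, they are valid and satisfy $G\le G_0$ and $G\ge4G_0$, respectively. The algorithm then distinguishes them with advantage at least $0.3$. We fix its coins so as to preserve this advantage.

**The streams.** Use the first $n$ columns. Draw the following independently: uniform cells $w_1,\dots,w_{2n}$, a uniform row $I$, and lengths $r_1,\dots,r_T$ uniform in $\{n,\dots,2n-1\}$. The stream has $T$ phases. Phase $j$ keeps each member of a list with probability $1/2$, and inserts the kept cells in sorted order.

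- In the *null* stream, the list is $(w_1,\dots,w_{r_j})$.
- In the *planted* stream, it is $(w_1,\dots,w_{r_j},y_j)$, where $y_j$ is a fresh uniform cell of row $I$.

Let $N_i$ be the number of the $w$'s in row $i$. It is binomial with mean 2, so $\mathrm EN_i^k=O(1)$. In the null stream, $f_i\le T^\alpha N_i$. Hence $G=O(nT^{\alpha k})$ with probability $0.99$.

Take $T=\lceil(Cn)^{\rho/k}\rceil$ for a large constant $C$. Then $T\to\infty$ and $T=o(n)$. The expected number of coincidences among the $y_j$ is at most $T^2/n=o(T)$. So with probability $1-o(1)$, the planted stream has at least $T/4$ distinct cells in row $I$, and $G\ge(T/4)^k$. Since $T^{(1-\alpha)k}\ge Cn$, this gives the required gap.

**One phase.** Let $M_j$ be the memory after phase $j$. For each starting memory $\mu$, the phase is a map $\Phi$ as in Lemma 7. Write $\zeta_r^{j,\mu}$ for the corresponding quantities. Jensen's inequality gives

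$$\mathrm E\max_\mu\sum_r\zeta_r^{j,\mu}\le4\ln\sum_\mu\mathrm E\exp\Big(\tfrac14\sum_r\zeta_r^{j,\mu}\Big)\le4\ln(2^Se^S)\le8S. \tag{13}$$

Given $w$, the lengths and $I$, the memories form a Markov chain under either distribution. Let $P_j$ and $Q_j$ be the null and planted laws of $M_j$ given these data and $M_{j-1}$.

Under the null distribution, $(r_j,I)$ is independent of $(w,M_{j-1})$. Moreover, a uniform cell of a uniform row is a uniform cell. Convexity and (13) therefore give

$$\mathrm E_{\rm null}\,H^2(P_j,Q_j)\le8S/n.$$

The cell $y_j$ is dropped with probability $1/2$, so $P_j\le2Q_j$. Consequently,

$$\mathrm{KL}(P_j\|Q_j)\le\sum\frac{(P_j-Q_j)^2}{Q_j}\le2(1+\sqrt2)^2H^2(P_j,Q_j)\le12H^2(P_j,Q_j).$$

**All phases.** By the chain rule and data processing, the divergence between the two laws of $M_T$ is at most $96TS/n$. By Pinsker's inequality, it is at least $2(0.3)^2$. Thus $S=\Omega(n/T)=\Omega(n^{1-\rho/k})$.

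## Appendix H: Proof of Lemma 9

**The streams.** Let $R=\lceil(Cn)^{1/k}\rceil$ for a large constant $C$, and let $h=\lceil R^{1/|1-\alpha|}\rceil$. Put $s=1$ if $\alpha<1$, and $s=R$ if $\alpha>1$. Use $d=sh$ columns.

Consider two row vectors with the same sum:

$$v'=(1,\dots,1),\qquad v''=h(e_{c_1}+\dots+e_{c_s}),$$

where $c_1,\dots,c_s$ are independent uniform columns. One vector is *light*, with $\alpha$th moment at most $h^\alpha$. The other is *heavy*, with moment at least $Rh^\alpha$. The heavy one is $v'$ if $\alpha<1$, and $v''$ if $\alpha>1$.

Define a noise matrix by

$$z_{ij}=\sum_{a=1}^ha\,b_{ija},\qquad \Pr(b_{ija}=1)=\frac1{Ra^2},$$

with independent bits $b_{ija}$. Let $A$ be $z$ plus either $v'$ or $v''$, placed in a uniform row $I$.

Put $M=100nd(h^2+d)$, and draw $y$ uniformly from $\{0,\dots,M-1\}^{n\times d}$. The stream inserts $(y+A)\bmod M$ and then deletes $y$. With probability $0.99$ no entry wraps around. In that case the stream is strict Turnstile and ends at $A$. Both $d$ and the stream length are $n^{O(1)}$.

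**The gap.** Rosenthal's inequality [21] states that

$$\mathrm E\Big(\sum X_l\Big)^p=O\Big(\sum\mathrm EX_l^p+\Big(\sum\mathrm EX_l\Big)^p\Big)$$

for independent $X_l\ge0$ and fixed $p\ge1$. We claim that the moment $f$ of a row of $z$ satisfies $\mathrm Ef^k=O(h^{\alpha k})$, with a constant independent of $R$.

For $\alpha<1$, we have $f\le\sum_{j,a}a^\alpha b_{ija}$. The terms are at most $h^\alpha$, and their total mean is $O(h/R)=O(h^\alpha)$. Rosenthal's inequality gives the claim.

For $\alpha>1$, the inequality first gives $\mathrm Ez_{ij}^p=O(h^{p-1}/R)$ for each fixed $p>1$. A second application, with $d/R=h$, gives the claim.

Thus the light instance has $G=O(nh^{\alpha k})$ with probability $0.99$. The heavy instance has $G\ge R^kh^{\alpha k}\ge Cnh^{\alpha k}$.

**Sensitivity of the memory.** Let $K_y$ be the law, over $z$, of the memory after inserting $(y+z)\bmod M$. For an integer matrix $v$, put $D(v)=\mathrm E_yH^2(K_y,K_{y+v})$. Parseval's identity for the map $y\mapsto\sqrt{K_y}$ gives weights $\sigma_\theta\ge0$, with $\theta\in(-\pi,\pi]^{n\times d}$, such that

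$$D(v)=\sum_\theta\sigma_\theta\big(1-\cos\langle\theta,v\rangle\big). \tag{14}$$

Fix $(i,j,a)$, and let $K_y^0$ and $K_y^1$ be the laws given $b_{ija}=0$ and $b_{ija}=1$. Then $K_y^1=K^0_{y+ae_{ij}}$, and $K_y$ is a mixture of these two laws. Convexity and translation invariance give $D(ae_{ij})\le\mathrm E_yH^2(K_y^0,K_y^1)$. By (11) and the triangle inequality for $H$,

$$\sum_{i,j}\sum_{a=1}^h\frac{D(ae_{ij})}{Ra^2}\le S. \tag{15}$$

**A Poincaré inequality.** Fix $\theta\in(-\pi,\pi]^d$ and put $X_l=h\theta_{c_l}$. Since $d=sh$,

$$\langle\theta,v''-v'\rangle=\sum_{l=1}^s(X_l-\mathrm EX_l).$$

Split each $X_l$ according to whether $|X_l|\le1$, and center both parts. Using $1-\cos(x+x')\le x^2/2+|x'|$, we obtain

$$\mathrm E\big(1-\cos\langle\theta,v''-v'\rangle\big)\le2s\,\mathrm E\min\{X_1^2,|X_1|\}=2\sum_j\min\{h\theta_j^2,|\theta_j|\}.$$

On the other hand, $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$. Keeping only the terms with $a|\theta_j|\le\pi$ gives

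$$\sum_{a=1}^h\frac{1-\cos a\theta_j}{a^2}\ge\frac15\min\{h\theta_j^2,|\theta_j|\}.$$

Combine the last two displays with (14) and (15), and average over $I$. With $v''-v'$ placed in row $I$, we get

$$\mathrm E\,D(v''-v')\le10RS/n.$$

The output is determined by $y$ and the memory after the insertions. The advantage is therefore at most $\sqrt{20RS/n}$. Since it is at least $0.3$, we conclude that $S=\Omega(n/R)=\Omega(n^{1-1/k})$.
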